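# Dimension-free Lipschitz testing over log-concave domains

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lipschitz property is well understood in property testing when distances are measured in $\ell_1$ and the coordinates are independent. In that setting the query complexity is linear in the dimension $n$. For the Euclidean norm we know of no earlier tester with even polynomial dependence on $n$.

We prove that the Euclidean Lipschitz property can be tested with a number of queries that does not depend on $n$, under every log-concave distribution. The tester is non-adaptive. It makes $\widetilde O(\varepsilon^{-1}\delta^{-4}\log(1/\eta))$ queries to $f:\mathbb R^n\to[0,1]$, and distinguishes $1$-Lipschitz functions from those that differ from every $(1+\delta)$-Lipschitz function by more than $\eta$ on more than an $\varepsilon$-fraction of the domain. In the $L_1$-testing model no slack is needed, and $\widetilde O(\varepsilon^{-5})$ queries suffice. The $L_1$ distance to the property can also be estimated with a dimension-free number of queries.

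For the $\ell_p$ norm we give a tester whose dependence on the dimension is $\widetilde O(n^{|1-2/p|})$. This is optimal up to logarithmic factors for all $1\le p\le2$. For an arbitrary norm, $\widetilde O(n^2)$ queries suffice.

## 1. Introduction

Lipschitz testing was introduced by Jha and Raskhodnikova [JR11] as a black-box check that a program is insensitive to changes in its input. A function is *$L$-Lipschitz* for a norm $\|\cdot\|$ if $|f(x)-f(y)|\le L\|x-y\|$ for all $x,y$. For the $\ell_1$ norm on the hypergrid $[k]^n$, Chakrabarty and Seshadhri [CS13] gave an $O(\varepsilon^{-1}n\log k)$-query tester, which is optimal [CDJS15]. Their tester compares points on axis-parallel lines. This relies on the domain being a product and on the distance being a sum over coordinates.

We study arbitrary norms and dependent coordinates. The main case is the Euclidean norm, written $|\cdot|$, which is the usual one in optimization, learning and concentration of measure. Here axis-parallel lines determine the Lipschitz constant only up to a factor of $\sqrt n$.

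Our domain is $\mathbb R^n$ with a known *log-concave* distribution $\mu$. That is, $\mu$ has density $e^{-V}$ for a convex $V:\mathbb R^n\to\mathbb R\cup\{+\infty\}$. Examples are Gaussians and the uniform distribution on any convex body. We have query access to a Borel function $f:\mathbb R^n\to[0,1]$, on which no smoothness is assumed. Since $\mu$ can be rescaled, it is enough to consider Lipschitz constant $1$.

We say $f$ is *$(\varepsilon,\eta)$-close* to $L$-Lipschitz if some $L$-Lipschitz $g$ satisfies $\mu(|f-g|>\eta)\le\varepsilon$. Otherwise $f$ is *$(\varepsilon,\eta)$-far*. Let $\varepsilon,\eta\in(0,1/2]$ and $\delta\in(0,1]$. An *$(\varepsilon,\delta,\eta)$-tester* does each of the following with probability at least $2/3$.

- It accepts if $f$ agrees $\mu$-almost everywhere with a $1$-Lipschitz function.
- It rejects if $f$ is $(\varepsilon,\eta)$-far from $(1+\delta)$-Lipschitz.

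The resolution $\eta$ plays the role of $1/k$ on the hypergrid. The slack $\delta$ already appears in [JR11].

**Theorem 1.1.** *For the Euclidean norm and every log-concave $\mu$, there is a non-adaptive $(\varepsilon,\delta,\eta)$-tester making*
$$Q=\widetilde O\big(\varepsilon^{-1}\delta^{-4}\log(1/\eta)\big)$$
*queries, with no dependence on $n$ or $\mu$. It also accepts every $f$ that is $(1/(20Q),\eta_0)$-close to $1$-Lipschitz, where $\eta_0=\Omega(\delta^2\eta/\sqrt{\log Q})$. Its error probability is at most $1/10$.*

The parameters $\delta$ and $\eta$ disappear in the $L_1$-testing model of [BRY14]. Let $\mathsf d(f)=\inf_g\mathbb E_\mu|f-g|$, where $g$ ranges over Euclidean $1$-Lipschitz functions.

**Theorem 1.2.** *For every $n$ and every log-concave $\mu$:*

1. *$\widetilde O(\varepsilon^{-5})$ non-adaptive queries distinguish $\mathsf d(f)=0$ from $\mathsf d(f)>\varepsilon$.*
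2. *$2^{\mathrm{poly}(1/\varepsilon)}$ non-adaptive queries estimate $\mathsf d(f)$ within $\pm\varepsilon$.*

*Both algorithms succeed with probability at least $2/3$.*

For other norms, our bounds depend polylogarithmically on how thin $\mu$ is. Define the *width* $\omega$ as the largest number in $(0,1]$ such that translating $\mu$ by any vector $v$ moves it by at most $|v|/\omega$ in total variation. It exists because log-concave densities have bounded variation. The standard Gaussian has $\omega=1$, and $[0,1]^n$ has $\omega\ge n^{-1/2}$. For a general norm we use coordinates in which $|x|\le\|x\|\le\sqrt n|x|$, as provided by John's theorem.

**Theorem 1.3.** *Let $\mu$ be log-concave and $1\le p\le\infty$. There is a non-adaptive $(\varepsilon,\delta,\eta)$-tester for the $\ell_p$ norm making*
$$\varepsilon^{-1}\,n^{|1-2/p|}\cdot\mathrm{poly}\Big(\delta^{-1}\log\frac{n}{\varepsilon\eta\omega}\Big)$$
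*queries. For an arbitrary norm, the same holds with $n^2$ in place of $n^{|1-2/p|}$.*

For $p\le2$ the exponent is exact. The linear dependence known for $\ell_1$ is thus one end of a range whose other end is dimension-free.

**Theorem 1.4.** *Let $\mu$ be uniform on $[0,1]^n$ and $1\le p\le2$. Every $(\frac13,1,\frac1{10})$-tester for the $\ell_p$ norm, even an adaptive one, makes $\Omega(n^{2/p-1}/\log 2n)$ queries.*

A tester is *one-sided* if it never rejects a $1$-Lipschitz function, whatever its random choices. The tester of [CS13] is one-sided. That of Theorem 1.1 cannot be.

**Theorem 1.5.** *Let $\mu$ be the standard Gaussian. Every one-sided $(\frac13,1,\frac1{10})$-tester for the Euclidean norm makes $\Omega(n)$ queries, and $2^{\Omega(n)}$ queries if it is non-adaptive.*

*Remark.* These results concern continuous domains and do not change the bounds for the discrete hypergrid. We do not claim optimality in $\varepsilon,\delta,\eta$. The correct exponent of $n$ for $p>2$ and for general norms remains open.

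### 1.1. Previous work

After [JR11], testers for $\ell_1$ were given in [AJMR12, CS13] and extended to product distributions in [DJRT13, CDJS15]. In the $L_1$ model, [BRY14] give an $O(n/\varepsilon)$-query tester, again for $\ell_1$. Under arbitrary distributions, Lipschitz testing on the hypercube is exponentially hard [LLRV23].

In continuous domains, surface area has dimension-free testers [KNOW14, Nee14]. Ferreira Pinto [FP24] used optimal transport to test monotonicity of functions that are promised to be Lipschitz. On the analytic side, Ambrosio, Bruè and Trevisan [ABT18] prove dimension-free approximation of Sobolev functions by Lipschitz functions. Their estimates assume a weak gradient and lose a constant factor in the Lipschitz constant. A tester can afford neither.

Several of our tools are borrowed.

- Matchings of violations come from [FLN+02], and rewiring an extremal matching is the central idea of [CS13].
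- Displacement interpolation is due to McCann [McC97]. Santambrogio [San09] used it to bound the density of transport segments.
- The gradient estimate in §4.1 is of reverse Poincaré type [BGL14]. The conditional measures there are those of stochastic localization [Eld13].
- The norm estimator in §6.1 adapts subsampling and precision sampling from streaming algorithms [IW05, AKO11, And17].
- The "Gaussian plus spike" instance in §7 is standard in sketching lower bounds [PW12].

## 2. The Proof Roadmap

A pair tester looks for two points that violate the property. In Euclidean space such pairs can be exponentially rare. Take a sawtooth of slope $100$ in a hidden direction. In a typical direction its slope is only about $100/\sqrt n$.

The violation does show up statistically. On a Gaussian cloud with standard deviation $r$ in each coordinate, a $1$-Lipschitz function has variance at most $r^2$, in any dimension. This is the Poincaré inequality. For small $r$, the sawtooth has variance about $10^4r^2$. Our tester checks the Poincaré inequality, together with a tail bound, on random clouds at logarithmically many scales. The task is to show that a function passing these checks is close to Lipschitz.

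### 2.1. Spreading out a matching

A far function has a large fractional matching of violations. Suppose for now that the function is smooth. Then each matched segment passes through points of large gradient, and we would like such points to be common.

For an arbitrary matching this does not follow. If every $x$ is matched to $-x$, all segments cross a small ball around the origin, which has exponentially small measure.

We therefore rewire the matching to minimize its total squared length. The endpoints stay the same, so the total drop in function value is unchanged. Log-concavity then guarantees that the intermediate points of the new segments are no more concentrated than the ambient measure. This is proved in §3.

### 2.2. Smoothing without paying for the dimension

An arbitrary function must first be smoothed. Ordinary Gaussian convolution can shift the values of a Lipschitz function by $r\sqrt n$, which is too much.

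Instead we take $X\sim\mu$, observe a noisy copy $Z$, and average over the conditional law of $X$ given $Z$. These conditional laws are our clouds. The variance on a cloud bounds the gradient of the average with constant exactly $1$. The tail bound controls the smoothing error. This gives Theorem 1.1 in §4 and Theorem 1.2 in §5.

### 2.3. Moving to other norms

For other norms we estimate the dual norm of the gradient by a sketch built from finite differences. Finite differences of an arbitrary function are unreliable. However, Theorem 1.1 is nearly linear in $1/\varepsilon$ and only logarithmic in $1/\eta$. At about the cost of the sketch itself, it certifies that $f$ is very close to a Euclidean Lipschitz function at every point the sketch will query. This is done in §6.

## 3. The Matching Framework

This section applies to every norm. Throughout the paper, $\kappa=\delta/20$ and $G$ is a standard Gaussian vector. We write $x_t=(1-t)x+ty$ and $u_+=\max(u,0)$.

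**Definition 3.1.** A *$\nu$-matching* is a Borel measure on $\mathbb R^n\times\mathbb R^n$ both of whose marginals are at most $\nu$. Its *size* is its total mass.

### 3.1. Matchings at a single scale

We use the measurable form of König's theorem.

**Theorem 3.2** ([Kel84]). *For a Borel set $R\subseteq\mathbb R^n\times\mathbb R^n$, the supremum of $\pi(R)$ over couplings $\pi$ of $\mu$ with itself equals the infimum of $\mu(U_1)+\mu(U_2)$ over Borel sets with $R\subseteq(U_1\times\mathbb R^n)\cup(\mathbb R^n\times U_2)$.*

Define the set of *scales*
$$\mathcal S=\{(1+\kappa)^{-j}:j=0,1,2,\dots\}\cap[\eta,1].$$
Its size is $O(\delta^{-1}\log(1/\eta))$.

**Lemma 3.3.** *Suppose $f$ is $(\varepsilon,\eta)$-far from $(1+\delta)$-Lipschitz. For each $s\in\mathcal S$ there are a $1$-Lipschitz map $T_s:\mathbb R\to[0,4s]$ and a $\mu$-matching $\pi_s$ of size $m_s$, with $\sum_sm_s\ge\varepsilon/8$, such that $\pi_s$-almost every pair satisfies*
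$$\|x-y\|\le s,\qquad T_s(f(x))-T_s(f(y))\ge(1+18\kappa)s.\tag{1}$$

*Proof.* Call $(x,y)$ a *violation* if $f(x)-f(y)>(1+\delta)\|x-y\|+2\eta$. If a nonempty set $C$ contains no violation, then
$$g(x)=\eta+\inf_{y\in C}\big(f(y)+(1+\delta)\|x-y\|\big)$$
is $(1+\delta)$-Lipschitz and within $\eta$ of $f$ on $C$. Hence any Borel set meeting every violation has measure more than $\varepsilon$. By Theorem 3.2, some $\mu$-matching of size at least $\varepsilon/2$ consists of violations.

For a violation, the number $\ell=(f(x)-f(y))/(1+\delta)$ lies in $[\eta,1]$ and exceeds $\|x-y\|$. Assign the violation to the smallest scale $s\ge\ell$. Then $\|x-y\|\le s$, and since $\kappa\le1/20$,
$$(1+18\kappa)s\le\frac{1+20\kappa}{1+\kappa}\,s\le f(x)-f(y)\le2s.$$

Consider the four triangle waves $u\mapsto\mathrm{dist}(u-\theta,8s\mathbb Z)$, for $\theta\in\{0,2s,4s,6s\}$. On any interval of length at most $2s$, one of them has slope $1$ throughout. So one wave $T_s$ preserves $f(x)-f(y)$ for at least a quarter of the mass assigned to $s$. Let $\pi_s$ be that part of the matching. ∎

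### 3.2. Rewiring

The next theorem is due to McCann for the Euclidean norm. For smooth, strongly convex norms it is the flat case of Ohta's interpolation inequality.

**Theorem 3.4** ([McC97, Oht09]). *Suppose $\|\cdot\|^2$ is smooth, with positive definite Hessian, away from the origin. Let $\rho_0,\rho_1$ be compactly supported probability densities. The coupling that minimizes $\mathbb E\|X-Y\|^2$ has the form $Y=\Phi(X)$. For $0<t<1$, the point $\Phi_t(X)=(1-t)X+t\Phi(X)$ has a density $\rho_t$, and almost surely*
$$\rho_t(\Phi_t(X))^{-1/n}\ge(1-t)\rho_0(X)^{-1/n}+t\rho_1(\Phi(X))^{-1/n}.$$

**Corollary 3.5.** *Let $\nu$ be log-concave and let $\pi$ be a $\nu$-matching. For any norm, there is a matching $\pi^*$ with the same marginals such that*
$$\int\|x-y\|^2d\pi^*\le\int\|x-y\|^2d\pi,$$
*and, for every $t\in[0,1]$, the image of $\pi^*$ under $(x,y)\mapsto x_t$ is at most $\nu$.*

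*Proof.* Suppose first that $\pi$ is compactly supported and the norm is as in Theorem 3.4. The inequality there is homogeneous, so it applies to the unnormalized marginal densities $\rho_0,\rho_1$. Let $\pi^*$ be their optimal coupling and let $\rho$ be the density of $\nu$. By the AM–GM inequality and log-concavity, $\pi^*$-almost everywhere
$$\rho_t(x_t)\le\rho_0(x)^{1-t}\rho_1(y)^t\le\rho(x)^{1-t}\rho(y)^t\le\rho(x_t).$$

In general, restrict $\pi$ to the ball of radius $j$, and use a smooth, strongly convex norm within a factor $1+1/j$ of the given one. The resulting matchings have marginals at most $\nu$, so a subsequence converges weakly. The limit has the marginals of $\pi$. The cost bound passes to the limit by lower semicontinuity, and domination by $\nu$ is preserved under weak limits. ∎

Call a continuous $\Gamma\ge0$ a *slope bound* for $H$ if, for all $x,y$,
$$|H(x)-H(y)|\le\|x-y\|\int_0^1\Gamma(x_t)\,dt.$$
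If $F$ is continuously differentiable and $T$ is $1$-Lipschitz, the dual norm $\|\nabla F\|_*$ is a slope bound for $T\circ F$.

**Lemma 3.6.** *Let $\nu$ be log-concave, and let $H:\mathbb R^n\to[0,4s]$ have slope bound $\Gamma$. Let $\pi$ be a $\nu$-matching of size $m$ whose pairs satisfy $\|x-y\|\le s$. Then for every $L\ge1$,*
$$\int\big(H(x)-H(y)\big)\,d\pi\le Lsm+3s\,\mathbb E_\nu(\Gamma-L)_+.$$

*Proof.* Give each pair the weight
$$W(x,y)=H(x)-H(y)-L\,\frac{s^2+\|x-y\|^2}{2s}.$$
With $\pi^*$ from Corollary 3.5,
$$\int(H(x)-H(y))\,d\pi-Lsm\le\int W\,d\pi\le\int W\,d\pi^*.$$

If $\|x-y\|\ge3s$, then $W\le4s-5s<0$. Otherwise we use $W\le H(x)-H(y)-L\|x-y\|$. In both cases,
$$W(x,y)\le3s\int_0^1(\Gamma(x_t)-L)_+\,dt.$$
Integrate against $\pi^*$, and use that the image under $x_t$ is at most $\nu$. ∎

## 4. Lipschitz Testing in the Euclidean Norm

In this section we prove Theorem 1.1.

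### 4.1. Preliminary observations

Fix $r>0$. Let $X\sim\mu$ and $Z=X+rG$, with $G$ independent of $X$. The law $\nu$ of $Z$ is log-concave, by Prékopa's theorem. The *cloud* $\mu_z$ is the conditional law of $X$ given $Z=z$:
$$\mu_z(dx)\propto e^{-|x-z|^2/2r^2}\mu(dx).$$
A point drawn from a random cloud has law $\mu$.

**Proposition 4.1.** *If $g$ is $1$-Lipschitz and $X,X'$ are independent samples from $\mu_z$, then*
$$\mathrm{Var}_{\mu_z}(g)\le r^2,\qquad\Pr\big[|g(X)-g(X')|>tr\big]\le2e^{-t^2/4}.$$

*Proof.* The cloud has a log-concave density with respect to $N(z,r^2I)$. Caffarelli's contraction theorem [Caf00] states that such a measure is the image of $N(z,r^2I)$ under a $1$-Lipschitz map. The two bounds are then the Gaussian Poincaré and concentration inequalities. ∎

**Proposition 4.2.** *For bounded Borel $h$, the function $H(z)=\int h\,d\mu_z$ is smooth, and $|\nabla H(z)|^2\le\mathrm{Var}_{\mu_z}(h)/r^2$.*

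*Proof.* For a unit vector $e$, differentiation under the integral gives
$$\langle\nabla H(z),e\rangle=r^{-2}\,\mathrm{Cov}_{\mu_z}\big(h(X),\langle X,e\rangle\big).$$
By Proposition 4.1, $\langle X,e\rangle$ has variance at most $r^2$. Apply Cauchy–Schwarz. ∎

### 4.2. The tester

Put $M=\varepsilon^{-1}\delta^{-4}\log_2(1/\eta)$ and $\lambda^2=C_0\log M$, where $C_0$ is a large absolute constant. Set
$$N_1=\Big\lceil\frac{48\lambda^2}{\kappa^3\varepsilon}\Big\rceil,\qquad N_2=\Big\lceil\frac{48\lambda^2}{\kappa\varepsilon}\Big\rceil,\qquad N_3=\Big\lceil\frac{\lambda^4}{\kappa^2}\Big\rceil.$$

A *difference at $z$* is a sample $D=|f(X)-f(X')|$, where $X,X'$ are drawn independently from $\mu_z$. For each $s\in\mathcal S$, the tester sets $r=\kappa s/\lambda$ and runs two tests.

1. **Jump test**, repeated $N_1$ times. Draw $z\sim\nu$ and one difference $D$ at $z$. Reject if $D>\lambda r$.
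2. **Variance test**, repeated $N_2$ times. Draw $z\sim\nu$ and $N_3$ independent differences at $z$. Reject if the average of $\min(D,\lambda r)^2/(2r^2)$ exceeds $1+\kappa$.

The tester accepts if no test rejects. It is non-adaptive and makes
$$Q=2|\mathcal S|(N_1+N_2N_3)=O(\lambda^6M)$$
queries. For the cube and the standard Gaussian, clouds can be sampled one coordinate at a time.

At a fixed scale, define
$$a(z)=\Pr[D>\lambda r\mid z],\qquad v(z)=\frac{\mathbb E[\min(D,\lambda r)^2\mid z]}{2r^2}.$$
Call $z$ *heavy* if $v(z)>1+2\kappa$.

The variance test averages variables in $[0,\lambda^2/2]$. By Chernoff bounds, it rejects at a heavy $z$, and passes at a $z$ with $v(z)\le1+\kappa/2$, in each case with failure probability $e^{-\Omega(N_3\kappa^2/\lambda^2)}=e^{-\Omega(\lambda^2)}$.

**Lemma 4.3.** *Let $\eta_0=\kappa^2\eta/(10\lambda)$. If $f$ is $(1/(20Q),\eta_0)$-close to $1$-Lipschitz, the tester accepts with probability at least $9/10$.*

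*Proof.* Let $g$ witness closeness. Each query has law $\mu$, so replacing $f$ by $g$ on the exceptional set changes the run with probability at most $1/20$.

After this replacement, $|f-g|\le\eta_0\le\kappa r/10$ everywhere, at every scale. Hence $D\le|g(X)-g(X')|+\kappa r/5$. Proposition 4.1 gives, for all $z$,
$$v(z)\le(1+\kappa/5)^2\le1+\kappa/2,\qquad a(z)\le2e^{-(\lambda-1)^2/4}.$$
So some test rejects with probability at most $Qe^{-\Omega(\lambda^2)}$. This is at most $1/20$ for large $C_0$. ∎

### 4.3. The main lemma

Now suppose that $f$ is $(\varepsilon,\eta)$-far from $(1+\delta)$-Lipschitz. Take $T_s,\pi_s,m_s$ from Lemma 3.3. At scale $s$, let $a_s=\mathbb E_\nu a(z)$, and let $b_s$ be the $\nu$-measure of the heavy points.

**Lemma 4.4.** *For every $s\in\mathcal S$, we have $m_s\le\lambda^2(\kappa^{-3}a_s+\kappa^{-1}b_s)$.*

*Proof.* Put $h=T_s\circ f$ and $H(z)=\int h\,d\mu_z$. Both take values in $[0,4s]$.

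We first bound the gradient of $H$. Since $|h(X)-h(X')|\le\min(D,4s)$, Proposition 4.2 gives
$$|\nabla H(z)|^2\le\frac{\mathbb E[\min(D,4s)^2\mid z]}{2r^2}\le v(z)+8\lambda^2\kappa^{-2}a(z).$$
Apply $\sqrt u\le(1+u)/2$. If $z$ is not heavy, then $(1+v(z))/2\le1+\kappa$. For every $z$, $v(z)\le\lambda^2/2$. Therefore
$$\mathbb E_\nu\big(|\nabla H|-1-\kappa\big)_+\le\tfrac14\lambda^2b_s+4\lambda^2\kappa^{-2}a_s.\tag{2}$$

Next we transfer the violations from $h$ to $H$. For all $x$ and $z$,
$$|h(x)-H(z)|\le\kappa s+4s\cdot\mu_z\{x':|f(x)-f(x')|>\kappa s\}.\tag{3}$$
Since $\kappa s=\lambda r$, the last probability has mean $a_s$ under the joint law of $(X,Z)$.

Take $(x,y)$ according to $\pi_s$, and add the same independent noise $rG$ to both points. This gives a $\nu$-matching $\pi'$ of size $m_s$, whose pairs are still at distance at most $s$. The measures induced on $(x,x+rG)$ and on $(y,y+rG)$ have mass $m_s$, and each is at most the joint law of $(X,Z)$. By (1) and two applications of (3),
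$$\int(H(x')-H(y'))\,d\pi'\ge(1+18\kappa)sm_s-2(\kappa sm_s+4sa_s).$$

Now apply Lemma 3.6 with $L=1+\kappa$, and use (2). After dividing by $s$,
$$15\kappa m_s\le8a_s+12\lambda^2\kappa^{-2}a_s+\tfrac34\lambda^2b_s\le15\lambda^2(\kappa^{-2}a_s+b_s).\qquad∎$$

At scale $s$, a jump test rejects with probability $a_s$, and a variance test rejects with probability at least $b_s/2$. By Lemma 4.4, the tester accepts a far function with probability at most
$$\exp\Big(-\sum_s\big(N_1a_s+N_2b_s/2\big)\Big)\le\exp\Big(-\frac{24}{\varepsilon}\sum_sm_s\Big)\le e^{-3}.$$
Together with Lemma 4.3, this proves Theorem 1.1.

## 5. Testing and Estimating the $L_1$ Distance

In this section we prove Theorem 1.2.

Suppose $f$ is $(\varepsilon/3,\varepsilon/3)$-close to a $(1+\varepsilon/3)$-Lipschitz function. Clip that function to $[0,1]$ and divide it by $1+\varepsilon/3$. The result is $1$-Lipschitz and within $L_1$ distance $\varepsilon$ of $f$. Thus
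$$\mathsf d(f)>\varepsilon\ \Longrightarrow\ f\text{ is }(\varepsilon/3,\varepsilon/3)\text{-far from }(1+\varepsilon/3)\text{-Lipschitz}.\tag{4}$$
Part 1 now follows from Theorem 1.1.

For part 2, we turn the variance test into a convex penalty. Fix $r=c\varepsilon^5$ for a small absolute constant $c$. For $u:\mathbb R^n\to[0,1]$, define
$$v_u(z)=\mathrm{Var}_{\mu_z}(u)/r^2,\qquad P(u)=\mathbb E_\nu(v_u-1)_+^2.$$

**Lemma 5.1.** *If $u$ is $1$-Lipschitz, then $P(u)=0$. If $P(u)\le r^2$, then $\mathsf d(u)\le\varepsilon$.*

*Proof.* The first statement follows from Proposition 4.1. For the second, note that $\mathbb E_\nu(v_u-1)_+\le r$, and suppose $\mathsf d(u)>\varepsilon$.

By (4), Lemma 3.3 applies to $u$ with all three parameters equal to $\varepsilon/3$. Put $h=T_s\circ u$ and $H(z)=\int h\,d\mu_z$. Composition with $T_s$ does not increase variances. Hence
$$\mathbb E|h(X)-H(Z)|\le r\sqrt{\mathbb E_\nu v_u}\le2r,\qquad\mathbb E_\nu(|\nabla H|-1)_+\le r.$$

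Add common noise to the pairs of $\pi_s$ as in Lemma 4.4, and apply Lemma 3.6 with $L=1$. We get
$$(1+18\kappa)sm_s-4r\le sm_s+3sr.$$
Since $s\ge\varepsilon/3$ and $\kappa=\varepsilon/60$, this gives $m_s=O(r/\varepsilon^2)$. There are $O(\varepsilon^{-2})$ scales, so $\sum_sm_s=O(c\varepsilon)$. For small $c$, this contradicts $\sum_sm_s\ge\varepsilon/24$. ∎

Let $\psi(t)=\sqrt{t^2+\varepsilon^2}$. On $[0,1]$-valued functions, define the convex functional
$$\Psi(u)=\mathbb E_\mu\psi(u-f)+r^{-2}P(u).$$
Lipschitz choices of $u$ give $\inf\Psi\le\mathsf d(f)+\varepsilon$. Conversely, every $u$ has either $\Psi(u)>1$ or $\mathsf d(u)\le\varepsilon$, so $\inf\Psi\ge\mathsf d(f)-\varepsilon$. It remains to estimate $\inf\Psi$.

The gradient of $\Psi$ in $L_2(\mu)$ is
$$\nabla\Psi(u)(x)=\psi'(u(x)-f(x))+4r^{-4}\,\mathbb E_{z=x+rG}\Big[(v_u(z)-1)_+\Big(u(x)-\int u\,d\mu_z\Big)\Big].$$
It is bounded pointwise by $R=5r^{-6}$. Starting from $u_0=0$, let $u_{t+1}$ be $u_t-\varepsilon R^{-2}\nabla\Psi(u_t)$, clipped pointwise to $[0,1]$. This is projected gradient descent on a convex set of diameter $1$. The standard bound, with $T=\lceil R^2/\varepsilon^2\rceil$, gives
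$$\min_{t<T}\Psi(u_t)\le\inf\Psi+\varepsilon.$$

The iterates can be evaluated locally. To estimate $u_{t+1}(x)$:

1. Query $f(x)$.
2. Draw $N$ points $z=x+rG$, and draw $N$ points from each cloud $\mu_z$.
3. Recursively estimate $u_t$ at $x$ and at all the cloud points.
4. Apply the update, using empirical means and variances.

Let $e_t$ be the supremum over $x$ of the expected absolute error in estimating $u_t(x)$. All values and estimates lie in $[0,1]$, and the update is a $\mathrm{poly}(1/\varepsilon)$-Lipschitz function of the averages involved. Therefore
$$e_0=0,\qquad e_{t+1}\le\mathrm{poly}(1/\varepsilon)\cdot(e_t+N^{-1/2}).$$

One further level of sampling estimates $\Psi(u_t)$, with an error bound of the same form. With $N=(1/\varepsilon)^{O(T)}$, each of these $T$ estimates has expected error at most $\varepsilon/(10T)$. With probability at least $9/10$, their minimum is then within $3\varepsilon$ of $\mathsf d(f)$.

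There are $N^{O(T)}=2^{\mathrm{poly}(1/\varepsilon)}$ queries, and their locations do not depend on $f$. Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof.

## 6. Lipschitz Testing in General Norms

In this section we prove Theorem 1.3. We use constants $A,B\ge1$ with $\|x\|\le A|x|$ and $\|x\|_*\le B|x|$, and put $\Lambda=AB$.

- For $\ell_p$, the dual norm is $\ell_q$ with $1/p+1/q=1$. We take $A=\max(1,n^{1/p-1/2})$ and $B=\max(1,n^{1/2-1/p})$, so $\Lambda^2=n^{|1-2/p|}$.
- For an arbitrary norm, we take $A=\sqrt n$ and $B=1$.

### 6.1. Estimating the norm of a gradient

Let $\phi$ be $L$-Lipschitz in the Euclidean norm, and put $g=\mathbb E\nabla\phi(G)$. For $S\subseteq[n]$, let $I(S)=\sum_{i\in S}\mathbb E(\partial_i\phi(G))^2$, so that $I([n])\le L^2$. Let $G^S$ be $G$ with the coordinates in $S$ resampled, and put $\Delta_S=\phi(G)-\phi(G^S)$.

**Claim 6.1.** *For $i\in S$, the variable $\Delta_SG_i$ has mean $g_i$ and second moment at most $8I(S)$.*

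*Proof.* Since $G_i$ is independent of $G^S$, Gaussian integration by parts gives the mean. The Poincaré inequality in the coordinates of $S$ gives $\mathbb E\Delta_S^2\le2I(S)$. Integrating by parts again,
$$\mathbb E[\Delta_S^2G_i^2]=\mathbb E\Delta_S^2+2\mathbb E[G_i\Delta_S\,\partial_i\phi(G)]\le2I(S)+\tfrac12\mathbb E[\Delta_S^2G_i^2]+2I(S).\qquad∎$$

**Lemma 6.2.** *Suppose $LB\ge1$, and let $\tau=\kappa^2/(640n)$. There is a non-adaptive procedure that distinguishes $\|g\|_*\le1$ from $\|g\|_*>1+9\kappa$ with error probability $\zeta$, even if each value of $\phi$ is perturbed by up to $\tau$. Each query has the standard Gaussian law. For $\ell_p$, the number of queries is $L^2B^2\,\mathrm{poly}(\kappa^{-1}\log(n/\zeta))$. For an arbitrary norm it is at most $n$ times this.*

*Proof.* Consider first an arbitrary norm. Estimate each $g_i$ by the average $\hat g_i$ of $N=\lceil32L^2/\kappa^2\rceil$ samples of $\Delta_{\{i\}}G_i$. By Claim 6.1,
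$$\mathbb E|\hat g-g|\le\sqrt{8L^2/N}+2\tau\sqrt n\le\kappa.$$
So $\|\hat g-g\|_*\le4\kappa$ with probability at least $3/4$. Compare $\|\hat g\|_*$ with $1+4\kappa$, and amplify by majority vote.

For $\ell_p$, draw independent exponential variables $E_1,\dots,E_n$ of mean $1$, and set $\theta_i=E_i^{1/q}$. For $q<\infty$ and any vector $w$,
$$\Pr[\exists i:|w_i|>\theta_i]=1-\exp(-\|w\|_q^q).\tag{5}$$
For $q=\infty$ all thresholds are $1$, and the event holds exactly when $\|w\|_\infty>1$. We will estimate each $g_i$ within $\kappa\theta_i$.

Let $J$ be the least integer with $2^J\ge10n/\kappa$. Define
$$S_1=\{i:E_i>1/2\},\qquad S_j=\{i:2^{-j}<E_i\le2^{1-j}\}\quad(2\le j\le J).$$
These sets cover $[n]$ except with probability $\kappa/10$. Since $\Pr[i\in S_j]\le2^{1-j}$, Markov's inequality gives
$$\sum_j2^jI(S_j)\le20JL^2/\kappa$$
except with probability $\kappa/10$. Assume both events hold.

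For $i\in S_j$ we have $\theta_i^2\ge2^{-2j/q}\ge2^{-j}\kappa/(20B^2)$. The second inequality is immediate for $q\ge2$. For $q<2$ it follows from $2^j\le20n/\kappa$ and $B^2=n^{2/q-1}$. Consequently,
$$I(S_j)/\theta_i^2\le400JL^2B^2/\kappa^2,\qquad\theta_i\ge2^{-J}\ge\kappa/(20n).$$

For each $j$, draw a batch of $O(JL^2B^2/\kappa^4)$ independent pairs $(G,G^{S_j})$. The same batch serves all $i\in S_j$. By Claim 6.1 and Chebyshev's inequality, the average of $\Delta_{S_j}G_i$ is within $\kappa\theta_i/2$ of $g_i$ with probability at least $7/8$. The average of $|G_i|$ is at most $8$ with probability at least $7/8$, and then the perturbations contribute at most $16\tau\le\kappa\theta_i/2$.

Let $\hat g_i$ be the median over $O(\log(n/\kappa))$ batches. Counting all failure events, we have $|\hat g_i-g_i|\le\kappa\theta_i$ for every $i$ with probability at least $1-3\kappa/10$.

Say this experiment *fires* if $|\hat g_i|>(1+\kappa)\theta_i$ for some $i$. If $\|g\|_q\le1$, then by (5) it fires with probability at most $1-e^{-1}+0.3\kappa$.

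If $\|g\|_q>1+9\kappa$, apply (5) to $w=g/(1+2\kappa)$, whose norm exceeds $1+6\kappa$. The experiment fires with probability at least
$$1-e^{-1-6\kappa}-0.3\kappa\ge1-e^{-1}+0.7\kappa.$$
Both bounds also hold for $q=\infty$. So $O(\kappa^{-2}\log(1/\zeta))$ repetitions distinguish the two cases. ∎

### 6.2. The tester

Let $\mathcal S$ now be the set of scales for resolution $\eta/2$, and put $\beta=3\kappa\varepsilon/(16|\mathcal S|)$. The tester has two parts, and rejects if either does.

1. **Gradient test.** For each power of two $K\in[1,2\Lambda]$, draw $\lceil8K/\beta\rceil$ points $z\sim\mu$. At each $z$, run Lemma 6.2 with $L=2A/K$, answering a query $u$ by $f(z+ru)/(rK)$. Reject if any run reports a large norm. The error probabilities $\zeta$ are equal and sum to $1/20$.
2. **Euclidean test.** Run Theorem 1.1, rescaled, to distinguish Euclidean $A$-Lipschitz functions from those $(\varepsilon_1,\eta_1)$-far from Euclidean $2A$-Lipschitz.

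The number $Q_1$ of queries in the gradient test does not depend on $r$. We set
$$\varepsilon_1=\min\Big(\frac\varepsilon2,\frac1{40Q_1}\Big),\qquad r=\frac1{\sqrt n}\min\Big(\frac\eta{8A},\omega\varepsilon_1\Big),\qquad\eta_1=\min\Big(\frac\eta4,\tau r\Big).$$

For $\ell_p$, up to the polynomial factor in Lemma 6.2,
$$Q_1=\sum_K\lceil8K/\beta\rceil\,(2\Lambda/K)^2=O(\Lambda^2/\beta).$$
For an arbitrary norm there is an extra factor $n$, and $\Lambda^2=n$. The Euclidean test makes $\widetilde O(\varepsilon_1^{-1}\log(1/\eta_1))$ queries. This gives the bounds in Theorem 1.3.

### 6.3. Correctness

Suppose that some Euclidean $2A$-Lipschitz function $\tilde f:\mathbb R^n\to[0,1]$ satisfies
$$\mu(|f-\tilde f|>\eta_1)\le\varepsilon_1.\tag{6}$$
Let $F(z)=\mathbb E\tilde f(z+rG)$. This function is smooth, $|F-\tilde f|\le2Ar\sqrt n\le\eta/4$, and $\|\nabla F\|_*\le2\Lambda$.

Each query of the gradient test has a law within total variation $r\sqrt n/\omega\le\varepsilon_1$ of $\mu$. So with probability at least $1-2\varepsilon_1Q_1\ge19/20$, no query lands in the exceptional set of (6).

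In that case every answer is within $\tau$ of $\phi(u)=\tilde f(z+ru)/(rK)$. This $\phi$ is Euclidean $(2A/K)$-Lipschitz, and $\mathbb E\nabla\phi(G)=\nabla F(z)/K$. Hence, with probability at least $9/10$, every run correctly distinguishes
$$\|\nabla F(z)\|_*\le K\quad\text{from}\quad\|\nabla F(z)\|_*>(1+9\kappa)K.$$

*Completeness.* Suppose $f$ agrees almost everywhere with a $1$-Lipschitz function. Take $\tilde f$ to be that function, clipped to $[0,1]$. It is Euclidean $A$-Lipschitz, and $\|\nabla F\|_*\le1$ everywhere. Both tests pass with probability at least $4/5$.

*Soundness.* Suppose $f$ is $(\varepsilon,\eta)$-far from $(1+\delta)$-Lipschitz. If no $\tilde f$ satisfies (6), the Euclidean test rejects with probability at least $9/10$.

Otherwise, $F$ is $(\varepsilon/2,\eta/2)$-far from $(1+\delta)$-Lipschitz. Lemma 3.3 gives a scale with $m_s\ge\varepsilon/(16|\mathcal S|)$. Apply Lemma 3.6 with $\nu=\mu$, $H=T_s\circ F$, $\Gamma=\|\nabla F\|_*$ and $L=1+9\kappa$. We obtain
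$$\mathbb E_\mu\big(\|\nabla F\|_*-1-9\kappa\big)_+\ge3\kappa m_s\ge\beta.$$

Let $P_K=\mu(\|\nabla F\|_*>(1+9\kappa)K)$. Splitting the tail integral into dyadic intervals bounds the left side by $2\sum_KKP_K$. The probability that no sampled point exceeds its threshold is therefore at most
$$\exp\Big(-\sum_K8KP_K/\beta\Big)\le e^{-4}.$$
So the gradient test rejects with probability at least $9/10-e^{-4}>2/3$. This proves Theorem 1.3.

## 7. Lower Bounds

Both lower bounds use the sawtooth
$$f_\xi(x)=\mathrm{dist}(\langle\xi,x\rangle,2\mathbb Z),$$
which takes values in $[0,1]$ and is $\|\xi\|_*$-Lipschitz.

**Claim 7.1.** *Suppose a vector $w$ has $\langle\xi,w\rangle=1$ and $\|w\|\le1/40$. Suppose also that translation by $tw$ moves $\mu$ by at most $1/40$ in total variation whenever $|t|\le1$. Then $f_\xi$ is $(\frac13,\frac1{10})$-far from $2$-Lipschitz.*

*Proof.* For $t$ uniform in $[-1,1]$, the value $f_\xi(x+tw)$ is uniform in $[0,1]$. So the set of $x$ with $|f_\xi(x)-\frac12|>\frac18$ has measure at least $\frac34-\frac1{40}$.

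We have $f_\xi(x+w)=1-f_\xi(x)$. For $x$ in the set above, it follows that
$$|f_\xi(x)-f_\xi(x+w)|>\tfrac14\ge2\|w\|+\tfrac2{10}.$$
Thus, for any $2$-Lipschitz $g$, one of $x$ and $x+w$ lies in $U=\{|f_\xi-g|>\frac1{10}\}$. This gives $2\mu(U)+\frac1{40}\ge\frac34-\frac1{40}$, so $\mu(U)\ge0.35$. ∎

Against adaptive testers, we answer a query $x$ with the more informative value $\langle\xi,x\rangle$. Fix the tester's randomness, and suppose it makes $t\le n$ queries. By Gram–Schmidt, we may assume that they are orthonormal vectors $u_1,\dots,u_t$, each determined by the earlier answers. If $\xi\sim N(b,\sigma^2I)$, then given the earlier answers, the $i$th answer has law $N(\langle b,u_i\rangle,\sigma^2)$.

*Proof of Theorem 1.4.* Let $\sigma=1/(20\,\mathbb E\|G\|_q)$. If $\xi=\sigma G$, then $f_\xi$ is $1$-Lipschitz with probability at least $0.95$.

If instead $\xi=\sigma G+50e_j$, then $\xi_j\ge40$ with probability at least $0.95$. In that case $f_\xi$ is far, by Claim 7.1 with $w=e_j/\xi_j$.

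Let $\mathcal P$ and $\mathcal P_j$ be the laws of the transcript in the two cases. By the chain rule,
$$\frac1n\sum_{j=1}^n\mathrm{KL}(\mathcal P\,\|\,\mathcal P_j)=\frac{50^2}{2\sigma^2n}\,\mathbb E_{\mathcal P}\sum_{i=1}^t\sum_{j=1}^n\langle u_i,e_j\rangle^2=\frac{1250\,t}{\sigma^2n}.$$
For each $j$, the acceptance probabilities in the two cases differ by at least $1/4$. Pinsker's inequality, averaged over $j$ and the tester's randomness, gives $t=\Omega(\sigma^2n)$.

Finally, $\mathbb E\|G\|_q\le n^{1/q}\sqrt{2\log2n}$ and $1-2/q=2/p-1$. ∎

*Proof of Theorem 1.5.* Let $\xi=100\,G/\sqrt n$. For large $n$, we have $|\xi|\ge40$ with probability at least $0.9$. Then $f_\xi$ is far, by Claim 7.1 with $w=\xi/|\xi|^2$. So the tester must reject with probability at least $0.6$. It can reject only when no $1$-Lipschitz function agrees with its answers.

For an adaptive tester, let $\xi'$ be the projection of $\xi$ onto the span of the queries. Then $\mathbb E|\xi'|^2\le10^4t/n$. The function $f_{\xi'}$ agrees with all answers, and it is $1$-Lipschitz unless $|\xi'|>1$. Markov's inequality gives $t=\Omega(n)$.

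For a non-adaptive tester, each pair of queries $x,y$ satisfies
$$\Pr\big[|f_\xi(x)-f_\xi(y)|>|x-y|\big]\le2e^{-n/20000}.$$
If no pair is violated, the answers extend to a $1$-Lipschitz function into $[0,1]$, by McShane's extension theorem and clipping. A union bound gives $t=2^{\Omega(n)}$. ∎
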